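# A short proof of the Kunert–Scheiderer theorem on nonnegative ternary sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunert and Scheiderer characterized the sets of nine real points on which some nonnegative ternary sextic that is not a sum of squares vanishes. They also showed that each such set lies on a unique extreme sextic of this kind. We give a short elementary proof of the full theorem, including the cases where the cubic through the nine points is singular or reducible. The dimension counts come from evaluating forms at one complex point of the sextic. The relevant divisor classes on singular cubics are found by taking square roots in $\mathbb R(t)$ and comparing signs.

## 1. The theorem

Forms are real ternary forms unless called complex. A form is *psd* if it is nonnegative, and *sos* if it is a sum of squares of forms. For a finite set $S\subset\mathbb P^2(\mathbb R)$, let $I_3(S)$ be the space of cubics vanishing on $S$, and $I_6(2S)$ the space of sextics singular on $S$. Let $P_6(S)$ and $\Sigma_6(S)$ be the cones of psd and of sos sextics vanishing on $S$. Then $P_6(S)\subset I_6(2S)$, and $\Sigma_6(S)$ consists of the sums of squares of elements of $I_3(S)$.

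Call a cubic $X=V(f)$ *totally real* if each of its complex irreducible components contains a real point where $df\ne0$. Equivalently, $f$ is squarefree and $X(\mathbb R)$ is Zariski dense in $X$. A *node* is a real double point with two distinct real tangents.

A *divisor* on a totally real cubic $X$ is a conjugation-invariant integer combination of smooth complex points. We identify a finite set of points with its sum. Let $U$ be the group of nonzero real rational functions on $X$ that are regular and nonzero at all singular points. Then $\operatorname{Pic}X$ is the group of divisors modulo $\operatorname{div}U$. Let $H$ be the divisor cut out by a linear form $\ell$ that vanishes at no singular point.

Let $U^+\subset U$ consist of the functions that are nonnegative wherever defined on $X(\mathbb R)$, isolated points included. A class $[D]$ is *definite* if $2D=\operatorname{div}\varphi$ for some $\varphi\in U^+$. A set $S$ of nine real points is *admissible* if it lies in the smooth locus of a totally real cubic on which $[S-3H]$ is nonzero and definite.

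**Theorem** (Kunert–Scheiderer).

**(a)** *A totally real cubic has exactly one nonzero definite class if all its singular points are nodes, in particular if it is smooth. Otherwise it has none.*

**(b)** *A set $S\subset\mathbb P^2(\mathbb R)$ of nine points is admissible if and only if some psd, non-sos sextic vanishes on $S$.*

**(c)** *If $S$ is admissible, then $I_3(S)=\mathbb Rf$ is one-dimensional, and there is a sextic $q_S$ with*

$$I_6(2S)=\mathbb Rf^2\oplus\mathbb Rq_S,\qquad P_6(S)=\mathbb R_{\ge0}f^2+\mathbb R_{\ge0}q_S,\qquad \Sigma_6(S)=\mathbb R_{\ge0}f^2 .$$

*Up to a positive factor, $q_S$ is the unique non-sos form in $P_6(S)$ that spans an extreme ray of the cone of psd sextics. The real zero set of $q_S+f^2$ is exactly $S$.*

These are Proposition 2.8, Corollary 4.7 and Theorem 4.6 of [KS]. There, admissibility is written $[S]=\tau_X$, where $\tau_X-[3H]$ is the unique class in (a). By (a), the two definitions agree.

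## 2. Previous work and what is new

Hilbert [Hi] proved that psd, non-sos sextics exist, and Reznick [Re] developed his construction. The only complete proof of the theorem that I know is the original one. Blekherman, Raiţă, Shankar and Sinn [BRSS, §5] follow similar lines to characterize all extreme sextics. Kummer and Zalar [KZ, §2] give another approach to the Picard group results behind (a).

What is new here is the proof. It replaces the two technical parts of the original argument.

1. **Definite classes.** In [KS], part (a) follows from the surjectivity of a sign map on the 2-torsion of $\operatorname{Pic}X$, together with a computation of that group for each type of cubic. This uses the Hochschild–Serre spectral sequence, Galois cohomology of generalized Jacobians, results from [Sc], and Weierstrass approximation. Kummer and Zalar avoid Galois cohomology, but still use the structure and divisibility of $\operatorname{Pic}^0$, approximation, and the sign map. Section 5 needs none of these. It extracts a square root of $\varphi$ on each component and asks whether the signs can be made to agree.

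2. **Dimensions.** In [KS, 3.2, 3.4, 3.9, 4.6], the dimensions of $I_3(S)$ and $I_6(2S)$ come from the theory of cubics and sextics through eight points, a separate treatment of complete intersections, and two analyses of common factors with a possibly reducible cubic. We work instead on the sextic, which is always irreducible. These arguments are replaced by the inequalities $19>18$ and $37>36$ and the fact that a regular function on $X$ is constant.

Several ingredients are known, and I reprove them. Lemma 1 is standard; see [CLR] and [Re, §7]. Lemma 2 is Hilbert's perturbation idea, in the form used in [KS, 4.2, 4.5]. The interpolation step in §4.2 is that of [KS, 4.1]. Bézout counts like those in §4.1 are familiar from Halphen pencils and from [Re, Theorem 7.2]. The definite class on a smooth Weierstrass cubic appears in [BBS] and [KZ, Example 3.4]. Square-root and sign computations on particular singular cubics occur, for another purpose, in [B+, §3.1].

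## 3. Classical facts used

We use Bézout's theorem, the Weierstrass form and group law of a smooth cubic, the list of singular plane cubics, and the following three facts.

**(H)** Every psd ternary form of degree at most $4$ is sos [Hi].

**(N)** On a plane cubic $X$, every section of $\mathcal O_X(d)$ is the restriction of a form of degree $d$. This is Max Noether's theorem, and follows from $H^1(\mathbb P^2,\mathcal O(d-3))=0$ [Ha, III.5.1]. Thus everywhere regular functions on $X$ are constant. Also, if $\varphi\in U$ and $\operatorname{div}\varphi+dH\ge0$, then $\varphi=g/\ell^d$ for a form $g$ of degree $d$.

**(R)** A rational function on a reduced curve is regular at a point if it vanishes to sufficiently high order on every branch through that point. At a node, it is regular if it has the same finite value on both branches [Se, Ch. IV, §1].

Fact (H) is also used in [KS], and the theorem itself implies it. Indeed, nine points on a line $V(l)$ are not admissible, by (c). So (b) shows that $l^2g$, and hence $g$, is sos for every psd quartic $g$.

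## 4. Proof of (b) and (c)

**Lemma 1.** *A psd sextic $q$ that is not sos is irreducible over $\mathbb C$.*

*Proof.* If $q=p^2h$ with $p$ real and nonconstant, then $h$ is psd, so $q$ is sos by (H). Hence $q$ is squarefree. Its real zeros are singular points, so they form a finite subset of the unit sphere, with connected complement. Every real factor of $q$ therefore has constant sign, and so has even degree. A proper real factorization would then make $q$ sos by (H). Finally, if $q$ is irreducible over $\mathbb R$ but not over $\mathbb C$, then $q=h\bar h$ for a complex cubic $h$, and this is a sum of two squares. ∎

**Lemma 2.** *Let $X=V(f)$ be a cubic, and let $q$ be a sextic that is nonnegative on $X(\mathbb R)$. Suppose that at each zero of $q$ on $X(\mathbb R)$, the curve $X$ is smooth, $q$ is singular, and $q|_X$ vanishes to order exactly two. Then $q/f^2$ is bounded below on $\mathbb P^2(\mathbb R)\setminus X$.*

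*Proof.* By compactness it suffices to find a lower bound near each $P\in\mathbb P^2(\mathbb R)$. This is clear if $f(P)\ne0$ or $q(P)>0$. At any other point, dehomogenize and choose local analytic coordinates $u,v$ centred at $P$ with $u=f$. Since $q$ is singular at $P$, we have $q=au^2+2buv+cv^2$ with $a,b,c$ analytic. The hypotheses on $q|_X$ give $c(P)>0$. So near $P$,

$$q/f^2\;=\;a-b^2/c+c\,(v/u+b/c)^2\;\ge\;a-b^2/c, \tag{1}$$

and the right side is continuous at $P$. ∎

### 4.1. From a sextic to an admissible set

Let $q$ be a psd, non-sos sextic vanishing on a set $S$ of nine real points. The curve $V(q)$ is irreducible by Lemma 1, and singular on $S$. Fix a complex point $R\in V(q)\setminus S$ and apply Bézout's theorem twice.

- A complex cubic through $S$ and $R$ is zero, since $9\cdot2+1>18$.
- A complex sextic singular on $S$ and passing through $R$ is a multiple of $q$, since $9\cdot4+1>36$.

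Passing through $R$ is one linear condition on the complexified spaces. Hence $\dim I_3(S)\le1$ and $\dim I_6(2S)\le2$. Cubics form a space of dimension $10$, so some cubic $f\ne0$ vanishes on $S$. Therefore

$$I_3(S)=\mathbb Rf,\qquad I_6(2S)=\mathbb Rf^2\oplus\mathbb Rq. \tag{2}$$

Put $X=V(f)$. Each point of $S$ contributes at least $2$ to the intersection number $X\cdot V(q)=18$. So each contributes exactly $2$ and is a smooth point of $X$, and there are no other intersection points. Every component of $X$ meets $V(q)$, so it contains a point of $S$. Thus $X$ is totally real.

The function $q/\ell^6\in U^+$ has divisor $2(S-3H)$, so $[S-3H]$ is definite. If this class were zero, (N) would give a cubic vanishing on $S$ but not on $X$, contrary to (2). Hence $S$ is admissible.

### 4.2. From an admissible set to the extreme sextic

Let $S$ be admissible on $X=V(f)$. By definiteness and (N), some sextic $g$ is nonnegative on $X(\mathbb R)$ and cuts out exactly $2S$ on $X$.

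If $h\in I_3(S)$, then $h^2/g$ is regular on $X$, hence constant. The constant is zero, since otherwise $h/\ell^3$ would lie in $U$ and have divisor $S-3H$. Thus $I_3(S)=\mathbb Rf$, and consequently $\Sigma_6(S)=\mathbb R_{\ge0}f^2$.

Work in an affine chart containing $S$. The evaluation map from cubics to $\mathbb R^S$ has a one-dimensional kernel, so it is onto. At each $P\in S$, the differential $dg(P)$ vanishes on the tangent line of $X$, so $dg(P)=\lambda_P\,df(P)$ with $\lambda_P\in\mathbb R$. Choose a cubic $p$ with $p(P)=\lambda_P$ for all $P\in S$. Then $q=g-pf$ is singular on $S$ and equals $g$ on $X$. By Lemma 2 we may define

$$q_S=q-mf^2,\qquad m=\inf_{\mathbb P^2(\mathbb R)\setminus X}\;q/f^2 .$$

This form is psd, and its zero set on $X$ is $S$. In particular it is not a multiple of $f^2$, so it is not sos. This proves (b), and shows that $q_S+f^2$ has real zero set $S$.

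Now (2) applies to $q_S$, so every form in $I_6(2S)$ is uniquely $\alpha q_S+\beta f^2$. If such a form is psd, then $\alpha\ge0$ by restriction to $X(\mathbb R)$, and $\beta\ge0$ because $\inf q_S/f^2=0$. So $P_6(S)$ is the cone spanned by $f^2$ and $q_S$.

If a sum of psd forms vanishes on $S$, so does each summand. Hence $P_6(S)$ is a face of the cone of psd sextics, and the extreme rays it contains are exactly those of $f^2$ and $q_S$. This proves (c). ∎

## 5. Proof of (a)

### 5.1. Smooth cubics

Write $X$ as $y^2=p(x)$, with $p$ a real monic cubic and $O$ the point at infinity. The classes of order two are $[(e,0)-O]$, where $e$ is a real root of $p$. The functions with divisor $2(e,0)-2O$ are the nonzero multiples of $x-e$. On $X(\mathbb R)$, the function $x$ is unbounded above, and its minimum is the smallest real root of $p$. So the class is definite exactly when $e$ is that root.

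### 5.2. Singular cubics

Each of the $n$ components of $X$ is a real line, a smooth conic with a real point, or a cubic with a real double point. So each has a real birational parametrization by $\mathbb P^1$, and a real rational function on $X$ is an $n$-tuple of elements of $\mathbb R(t)$. The branches at a singular point correspond to the complex parameter values lying over it.

Let $2D=\operatorname{div}\varphi$ with $\varphi\in U^+$. Each entry of $\varphi$ is nonnegative, and all its complex zeros and poles have even order. Therefore

$$\varphi=s^2,\qquad s=(s_1,\dots,s_n),\quad s_i\in\mathbb R(t),$$

where each $s_i$ is determined up to sign. Say that $s$ *matches* at a singular point if it has the same value on all branches there.

**Lemma 3.** *$[D]=0$ if and only if the signs can be chosen so that $s$ matches at every singular point.*

*Proof.* If $D=\operatorname{div}r$ with $r\in U$, then $\varphi/r^2$ is a positive constant by (N). So a real multiple of $r$ is a square root of $\varphi$, and it matches everywhere.

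Conversely, suppose $s$ has the value $c$ on all branches at a singular point $P$. Then $c^2=\varphi(P)\ne0$. Let $T_k(z)$ be the $k$-th Taylor polynomial at $z=c^2$ of the square root of $z$ that has value $c$ there. Then $s-T_k(\varphi)$ vanishes to order greater than $k$ on each branch. For large $k$ it is regular at $P$ by (R), and hence so is $s$. Thus, if $s$ matches everywhere, then $s\in U$ and $D=\operatorname{div}s$. ∎

**Case 1: some singular point $P$ is not a node.** Then $X$ is one of the following:

- a cuspidal cubic, a conic with a tangent line, three concurrent lines, or a conic and a line meeting in two nonreal points;
- an irreducible cubic with an isolated real double point.

In each case $X$ has no singular points other than $P$ and $\bar P$. In the first group, every component has exactly one branch at $P$. So we can choose the signs to make $s$ match at $P$, and it then matches at $\bar P$ by conjugation. For the remaining curve, the two values of $s$ at $P$ are complex conjugate square roots of $\varphi(P)>0$, so they are equal. By Lemma 3, every definite class is zero.

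**Case 2: all singular points are nodes.** Then $X$ is an irreducible nodal cubic, a conic with a secant line, or a triangle. So it is a cycle of $n=1,2$ or $3$ components. Choose the real parameters so that the nodes join $\infty$ on component $i$ to $0$ on component $i+1$, with indices modulo $n$. Each ratio $s_i(\infty)/s_{i+1}(0)$ is $\pm1$. The product of these ratios,

$$\varepsilon(\varphi)=\prod_{i=1}^n\frac{s_i(\infty)}{s_i(0)}\in\{\pm1\},$$

is independent of the choice of signs and multiplicative in $\varphi$.

Choose the signs of $s_2,\dots,s_n$ in turn so that $s$ matches at the first $n-1$ nodes. The ratio at the last node is then $\varepsilon(\varphi)$. By Lemma 3, $[D]=0$ if and only if $\varepsilon(\varphi)=1$. So any two nonzero definite classes have sum zero. As they have order two, they are equal.

For existence, take $s=\bigl(\tfrac{t-1}{t+1},1,\dots,1\bigr)$. The function $\varphi=s^2$ has value $1$ on both branches of every node, so it lies in $U^+$ by (R). Its divisor is $2D$, where $D$ is the difference of the points $t=1$ and $t=-1$ on the first component. Since $\varepsilon(\varphi)=-1$, the definite class $[D]$ is nonzero.

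This completes the proof of the theorem. ∎

## 6. Two complements

The abstract of [KS] mentions two further results. They are not needed above, but both follow quickly from Lemma 2.

**The tenth zero** (cf. [KS, 4.10]). *The curve $V(q_S)$ is rational over $\mathbb C$. Either it has a tenth real point, lying off $X$, or it has an $A_3$-singularity at a point of $S$. The sets $S$ of the second kind form a family of dimension at most $16$, while the admissible sets form a family of dimension $17$.*

*Proof.* Suppose $q_S$ has no real zero off $X$, and its affine Hessian is positive definite at each point of $S$. By (1), $q_S/f^2$ then has a positive lower bound near every point. This contradicts $\inf q_S/f^2=0$.

So there is a tenth zero off $X$, or the Hessian has rank one at a point of $S$. (It is nonzero because $c(P)>0$.) At such a point the squarefree psd form $q_S$ equals $w^2+z^{2\delta}$ in suitable analytic coordinates, with delta invariant $\delta\ge2$. The delta invariants of an irreducible sextic sum to $10$ minus its geometric genus. So the genus is zero, exactly one alternative holds, and $\delta=2$ in the second.

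In the second case $q_S$ determines $S$. By Zariski's theorem [Za], irreducible rational plane curves of degree $d$ with a singularity other than an ordinary double point form a family of dimension at most $3d-2$, here $16$. By (a) and (c), admissible sets depend on $9$ parameters for the cubic and $8$ for the points. ∎

Kunert and Scheiderer also assert that the first alternative is generic on each fixed cubic. I do not reprove that refinement.

**Eight points** ([KS, 4.13]). *Let $T$ consist of eight real points, no four on a line and no seven on a conic. Then some psd, non-sos sextic vanishes on $T$.*

*Proof.* The cubics through $T$ form a pencil with irreducible general member [Ha, V.4.4]. Two irreducible members have no common singular point, since $4+7>9$. By Bertini's theorem we can therefore write $I_3(T)=\langle f,h\rangle$ with $X=V(f)$ smooth. Let $h$ cut out $T+E$ on $X$, where the real point $E$ may lie in $T$.

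The space $W=\langle f^2,fh,h^2\rangle$ contains $\Sigma_6(T)$. Since $\dim I_6(2T)\ge28-24=4$, there is $g\in I_6(2T)\setminus W$. The function $g/h^2$ on $X$ has polar divisor at most $2E$. It is not a constant $c$, for then $g-ch^2=fp$ with $p\in I_3(T)$, giving $g\in W$. As $X$ has genus one, the pole has order exactly two.

After changing the sign of $g$ if necessary, $g/h^2$ tends to $+\infty$ at $E$ along $X(\mathbb R)$. So $g/h^2+c>0$ on $X(\mathbb R)\setminus\{E\}$ for large $c$. Then $q=g+ch^2$ is nonnegative on $X(\mathbb R)$, and its real zeros on $X$ are the points of $T$, each of order two. By Lemma 2, $q+tf^2$ is psd for large $t$. It vanishes on $T$ and lies outside $W$, so it is not sos. ∎
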